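\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Rank bounds below the genus]{Rank bounds below the genus for Jacobians of hyperelliptic curves attached to real cyclotomic fields}
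\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\equiv 3\bmod 4$ be prime, let $f$ be the minimal polynomial of $\pm(\zeta_q+\zeta_q^{-1})$, and let $J$ be the jacobian of $y^2=f(x)$, of dimension $g$. Write $\rho$ and $\rho^+$ for the $2$-ranks of the class group and the narrow class group of $\QQ(\zeta_q)^+$. Daniels, Lozano-Robledo and Wallace bounded the $2$-Selmer rank of $J$ by $g+\rho$ when $(q-1)/2$ is prime and a hypothesis on signatures of units holds. For all large $q$ we prove the bound $(1-10^{-4})g+\rho$ with neither assumption. We also prove the bound $(7/8+o(1))g+\rho^+$, which becomes $(7/8+o(1))g+\rho$ under their hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Let $q\geq 7$ be a prime with $q\equiv 3\bmod 4$, and let $L=\QQ(\zeta_q)^+$, a cyclic field of odd degree $n=(q-1)/2=2g+1$. Let $f^\pm$ be the minimal polynomial of $\pm(\zeta_q+\zeta_q^{-1})$. The curves $C^\pm\colon y^2=f^\pm(x)$ have genus $g$, and their jacobians satisfy
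$$\rank_\ZZ J^\pm(\QQ)\leq \dim\Sel^{(2)}(\QQ,J^\pm),$$
where $\dim$ denotes dimension over $\FF_2$. Our aim is to bound the right-hand side in terms of $g$ and
$$\rho=\dim\Cl(L)[2],\qquad \rho^+=\dim\Cl^+(L)[2].$$

Daniels, Lozano-Robledo and Wallace proved the following analogue of a theorem of Washington \cite{Wash} on elliptic curves.

\begin{thm}[{\cite[Theorem 1.2]{DLW}}]\label{thm-dlw}
Suppose that $p=(q-1)/2$ is prime, and let $J=J^\pm$. Assume that the Davis--Taussky conjecture holds, or that $2$ is inert in $\QQ(\zeta_p)^+$, or that $q\leq 92459$. Then $\dim\Sel^{(2)}(\QQ,J)\leq g+\rho$.
\end{thm}

The Davis--Taussky conjecture predicts that, for these $q$, every totally positive circular unit of $L$ is the square of a circular unit. Each of the three conditions forces $\rho^+=\rho$. Without them, the bound of \cite{DLW} is $\rho^+$ plus a contribution from units of at most $2g$.

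The best later result that we know is due to Barrera Salazar, Pacetti and Tornar\'ia \cite{BPT} (see \cite{Li,YY} for elliptic curves and \cite{Wang} for superelliptic curves). For our curves their general theorem gives
$$\dim\Sel^{(2)}(\QQ,J)\leq g+\rho_*,$$
where $\rho_*$ is the $2$-rank of a group lying between $\Cl(L)$ and $\Cl^+(L)$. It also gives the lower bound $\rho_*$ when $2$ is inert in $L$. Thus the known bounds have main term $g$, and they need information on signatures to reach the term $\rho$. We improve on both points.

\begin{thm}\label{thm-main}
Let $q\equiv 3\bmod 4$ be prime, and let $J=J^+$ or $J^-$.
\begin{enumerate}
\item There is an absolute constant $q_0$ such that, for $q\geq q_0$,
$$\dim\Sel^{(2)}(\QQ,J)\leq (1-10^{-4})\,g+\rho.$$
\item As $q\to\infty$,
$$\dim\Sel^{(2)}(\QQ,J)\leq \left(\tfrac78+o(1)\right)g+\rho^+.$$
\end{enumerate}
\end{thm}

In particular, the conclusion of Theorem \ref{thm-dlw} holds unconditionally, and with strict inequality, for all but finitely many primes $q\equiv3\bmod 4$. Under the hypotheses of Theorem \ref{thm-dlw}, the term $g$ can be replaced by $(7/8+o(1))g$. For $J^+$ we also have bounds with no condition on the size of $q$.

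\begin{thm}\label{thm-exact}
Suppose that $2$ is inert in $L$, as is the case when $(q-1)/2$ is prime. Then:
\begin{enumerate}
\item $\dim\Sel^{(2)}(\QQ,J^+)\leq g+2\rho$;
\item if $q\equiv 7\bmod 8$, then $\dim\Sel^{(2)}(\QQ,J^+)\leq (7g+3)/8+\rho^+$.
\end{enumerate}
\end{thm}

We have not computed $q_0$, and the proof would give a very large value. So the bound $g+\rho$ remains unproved in general for the finitely many primes $q=2p+1$ between $92459$ and $q_0$. We do not claim that the constants in Theorem \ref{thm-main} are optimal, and we prove no new case of the Davis--Taussky conjecture.

The earlier upper bounds use the local condition at $2$ only to control valuations. We make this condition explicit. The real and $2$-adic conditions then become subspaces of one space of functions on $\FF_q$, and $\Gal(L/\QQ)$ acts on the two copies of this space by mutually inverse dilations. The global classes form a Galois-stable subspace, while the local conditions do not, and the saving comes from comparing their conjugates.

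Section \ref{sec-descent} reduces the problem to linear algebra and computes the condition at $2$. Section \ref{sec-stable} studies the conjugates of the local conditions. Theorems \ref{thm-main} and \ref{thm-exact} are proved in Sections \ref{sec-large} and \ref{sec-sophie}, and Section \ref{sec-examples} contains examples.

\section{2-Descent and Signatures}\label{sec-descent}

Put $\zeta=e^{2\pi i/q}$ and $\theta_x=\zeta^x+\zeta^{-x}$ for $x\in\FF_q$, and write $\theta=\theta_1$ and $f=f^+$. Fix a sign $\varepsilon$. After the substitution $x\mapsto\varepsilon x$, the curve $C=C^\varepsilon$ is $y^2=\varepsilon f(x)$. Let $J=J^\varepsilon$.

We use $2$-descent in the form of \cite{Schaefer} and \cite[Section 4]{Stoll}. For a field $K\supseteq\QQ$, put $L_K=L\otimes K$. There is a homomorphism $\delta_K\colon J(K)\to L_K^\times/(L_K^\times)^2$ whose image is generated by the elements
\begin{equation}\label{eq-gens}
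N_{L_{K'}/L_K}\big(\varepsilon(x_0-\theta)\big),\qquad [K':K]<\infty,\quad (x_0,y_0)\in C(K'),\quad y_0\neq0.
\end{equation}
The group $\Sel^{(2)}(\QQ,J)$ consists of the classes in $L^\times/(L^\times)^2$ that have square norm and lie in the image of $\delta_{\QQ_v}$ for every place $v$.

Let $\Sel_2(L)\subseteq L^\times/(L^\times)^2$ be the group of classes with even valuation at every finite prime. The next lemma is a special case of results in \cite{BPT}.

\begin{lemma}\label{lem-even}
We have $\Sel^{(2)}(\QQ,J)\subseteq\Sel_2(L)$.
\end{lemma}
\begin{proof}
The prime $q$ is totally ramified in $L$, so a class of square norm has even valuation above $q$. Let $v\neq q$ be a prime, and take a point as in \eqref{eq-gens} with $K=\QQ_v$. Over $K'(\theta)$ we have $\prod_{j=1}^n(x_0-\theta_j)=\pm y_0^2$, and the $\theta_j$ are integral with distinct reductions. If $x_0$ is integral, at most one factor is not a unit. Otherwise the $n$ factors have equal valuations, and $n$ is odd. In both cases all the valuations are even, and norms preserve this property.
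\end{proof}

\subsection{The signature map}
Let $V$ be the space of even functions $c\colon\FF_q\to\FF_2$ with $c(0)=0$. It has dimension $n$ and carries the form $c\cdot c'=\sum_{x=1}^nc(x)c'(x)$. For $t\in\FF_q^\times$ put $(\sigma_tc)(x)=c(x/t)$. A subspace of $V$ is called \emph{stable} if every $\sigma_t$ preserves it.

We identify $V$ with $\OO_L/2$ by $c\mapsto\sum_{x=1}^nc(x)\theta_x$. The basis $\theta_1,\dots,\theta_n$ is orthonormal modulo $2$ for the trace form. Hence $c\cdot c'=\Tr(cc')$, and $c(x)=\Tr(c\,\theta_x)$ for all $x\in\FF_q$. The identity of $\OO_L/2$ is the function $\one$ equal to $1$ on $\FF_q^\times$. The automorphism $\tau_t\colon\theta\mapsto\theta_t$ of $L$ reduces to $\sigma_t$.

Let $\mathcal R$ be a finite product of rings of integers of finite unramified extensions of $\QQ_2$, with Frobenius $\phi$. Define a homomorphism $\ell\colon\mathcal R^\times\to\mathcal R/2$ by
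$$\phi(u)\equiv u^2(1+2\ell(u))\bmod 4.$$
Every unit is a square times some $1+2b$, and $\ell(1+2b)=b^2$. So the kernel of $\ell$ consists of the squares modulo $4$. The product of the Hilbert symbols over the factors of $\mathcal R$ is given on units by Hasse's formula
\begin{equation}\label{eq-hasse}
(u,u')=(-1)^{\Tr(\ell(u)\ell(u'))},
\end{equation}
with the trace taken down to $\FF_2$. (To see this in one factor, let $a$ be a unit and apply the Steinberg relation to $(1-2a)+2a(1-2b)=1-4ab$. This gives $(1-2a,1-2b)=(1-4ab,2a)=(-1)^{\Tr(ab)}$.)

Represent $\xi\in\Sel_2(L)$ by an element prime to $2$, so that $\ell(\xi)\in\OO_L/2=V$ is defined. Let $\sgn(\xi)\in V$ be the indicator function of $\{x\neq0:\tau_x(\xi)<0\}$. The \emph{signature map} is
$$\varphi=(\sgn,\ell)\colon\Sel_2(L)\to V\oplus V.$$
Let $\Lambda$ be its image, and put
$$A_\infty=\{c:(c,0)\in\Lambda\},\qquad A_2=\{c:(0,c)\in\Lambda\},\qquad k=\rho^+-\rho.$$

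\begin{thm}[{Dummit--Voight \cite[Sections 3, 4 and Theorem 6.1]{DV}; see also \cite[Section 2.2]{BVV}}]\label{thm-dv}
The kernel of $\varphi$ has dimension $\rho$. The space $\Lambda$ has dimension $n$ and is its own orthogonal complement in $V\oplus V$. Moreover, $\dim A_\infty=\dim A_2=k\leq g$.
\end{thm}

It follows that, for any subspaces $B,B'\subseteq V$,
\begin{equation}\label{eq-proj}
\dim\big(\Lambda\cap(B\oplus B')\big)\leq k+\min\{\dim B,\dim B'\}.
\end{equation}
We have $\sgn(\tau_t\xi)(x)=\sgn(\xi)(tx)$ and $\ell(\tau_t\xi)=\sigma_t\ell(\xi)$. Therefore $\Lambda$ is preserved by the maps
\begin{equation}\label{eq-action}
\tau_t(c,c')=(\sigma_t^{-1}c,\ \sigma_tc'),
\end{equation}
and $A_\infty$ and $A_2$ are stable. The same inversion lies behind Gras's duality between totally positive and primary circular units; see \cite{Ichimura}.

\subsection{The local conditions}
Define
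\begin{align*}
W^+&=\{c\in V: c(2j-1)=c(2j)\text{ for }1\leq j\leq n\},\\
W^-&=\{c\in V: c(2j-1)=c(2j-2)\text{ for }1\leq j\leq n\}.
\end{align*}
Take the differences $c(x)+c(x-1)$, $1\leq x\leq n$, as coordinates on $V$. Then $W^+$ (resp.\ $W^-$) is defined by the vanishing of the even (resp.\ odd) coordinates. So $V=W^+\oplus W^-$, with $\dim W^+=g+1$ and $\dim W^-=g$.

\begin{defn}\label{defn-U}
Let $U^\varepsilon$ be the space of $c\in V$ for which there is a function $h\colon\{1,\dots,q\}\to\FF_2$ such that, for $1\leq j\leq n$:
\begin{enumerate}
\item[(a)] $h(2j-1)=c(2j-1)+c(2j-2)$;
\item[(b)] $h(j)+h(2j)$ equals $c(2j)+c(2j-2)$ if $\varepsilon=+$, and equals $0$ if $\varepsilon=-$;
\item[(c)] $h(q+1-j)=h(j)$, and $h(n+1)=0$.
\end{enumerate}
Put $X=\Lambda\cap(W^\varepsilon\oplus U^\varepsilon)$.
\end{defn}

The function $h$ is determined by $c$. Taking $h=0$ shows that $W^-\subseteq U^-$. Taking for $h$ the indicator function of $\{1,q\}$ shows that $\one\in U^+$.

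\begin{prop}\label{prop-local}
We have $\varphi(\Sel^{(2)}(\QQ,J))\subseteq X$. Hence $\dim\Sel^{(2)}(\QQ,J)\leq\rho+\dim X$. If $\varepsilon=+$, then $\dim\Sel^{(2)}(\QQ,J)\leq\rho+\dim X-1$.
\end{prop}
\begin{proof}
Let $\xi\in\Sel^{(2)}(\QQ,J)$. We have $\theta_1>\dots>\theta_n$. If $x_0\in\RR$ and $\varepsilon f(x_0)>0$, then the set of $j\in\{1,\dots,n\}$ with $\varepsilon(x_0-\theta_j)<0$ is an interval of even length. It is an initial interval if $\varepsilon=+$ and a final one if $\varepsilon=-$. Hence $\sgn(\xi)\in W^\varepsilon$.

Put $c=\ell(\xi)$. Since $\xi$ has square norm, $\Tr(c)=0$. We show that $c\in U^\varepsilon$ in three steps.

\emph{Step 1.} We recall why $(\xi,\varepsilon(x_0-\theta))_{L_K}=1$ whenever $K/\QQ_2$ is finite and $(x_0,y_0)\in C(K)$ has $y_0\neq0$. By \eqref{eq-gens} and the projection formula, it is enough to show that $(u,u')=1$ when $u=\varepsilon(x_0-\theta)$ and $u'=\varepsilon(x_0'-\theta)$ come from two points over the same field $K$. Both have square norm, so both are orthogonal to $K^\times$. If $u=u'$, then $(u,u')=(u,-1)=1$. Otherwise $d=u-u'\in K^\times$, and
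$$1=(u/d,-u'/d)=(u,u')(d,-d)=(u,u').$$

\emph{Step 2.} We apply this to points over unramified fields. Let $f_+$ and $f_-$ be the even and odd parts of the polynomial $f$, so that $xf'\equiv f_-\bmod 2$. Let $K/\QQ_2$ be unramified with finite residue field $\kappa$, and let $\alpha\in\kappa$ satisfy $f(\alpha)f_-(\alpha)\neq0$. Write $\alpha=z+z^{-1}$ with $z\in\overline\FF_2$. The sum $a$ of the Teichm\"uller lifts of $z$ and $z^{-1}$ lies in $\OO_K$, and $\phi(a)=a^2-2$.

Comparing roots gives $f(x^2-2)=-f(x)f(-x)=f(x)\big(f(x)-2f_+(x)\big)$. Since $\ell(-1)=1$, we obtain for $b\in\OO_K$
$$\ell\big(\varepsilon f(a+2b)\big)=\frac{f_\varepsilon(\alpha)}{f(\alpha)}+b^2\,\frac{f'(\alpha)^2}{f(\alpha)^2}.$$
This vanishes if we choose $b$ with $b^2\equiv\alpha^2R(\alpha)\bmod 2$, where $R=ff_\varepsilon/f_-^2$. Then $\varepsilon f(a+2b)$ is a square modulo $4$. As $f'(a)$ is a unit, Hensel's lemma gives a point $(x_0,y_0)\in C(K)$ with $x_0\equiv a+2b\bmod 4$.

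In $\OO_L\otimes\OO_K$ we have $\phi(a-\theta)=a^2-\theta^2$, so $\ell(a-\theta)=\gamma$, where $\gamma=\theta/(\alpha+\theta)$. Therefore
$$\ell\big(\varepsilon(x_0-\theta)\big)=\ell(\varepsilon)+\gamma+\frac{b^2}{(\alpha+\theta)^2}=\ell(\varepsilon)+\gamma+R(\alpha)(1+\gamma^2).$$
Regard $\alpha$ as a variable and define
$$F=\Tr(c\gamma)+R\,\Tr(c\gamma^2)\in\FF_2(\alpha),$$
where the trace of $\OO_L/2$ is extended $\FF_2(\alpha)$-linearly. By Step 1, \eqref{eq-hasse} and $\Tr(c)=0$, we have $\Tr_{\kappa/\FF_2}F(\alpha)=0$ for every $\kappa$ and every $\alpha\in\kappa$ outside a fixed finite subset of $\overline\FF_2$. So all but finitely many places of $\FF_2(\alpha)$ split in the Artin--Schreier cover defined by $F$. By the Chebotarev density theorem,
$$F=H+H^2\quad\text{for some }H\in\FF_2(\alpha).$$

\emph{Step 3.} Substitute $\alpha=z+z^{-1}$ and expand at $z=0$. We have $\gamma=\sum_{j\geq1}\theta_jz^j$, so
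\begin{equation}\label{eq-F}
F=\sum_{j\geq1}c(j)z^j+R\sum_{j\geq1}c(2j)z^{2j}.
\end{equation}
Also $f(\alpha)=\sum_{|j|\leq n}z^j$, and $f_-(\alpha)$ is the part of this sum with $j$ odd. Hence
$$R_0:=\frac{f}{f_-}=\frac{1+z^q}{D},\qquad\text{where } D=1+z+\dots+z^q.$$
We have $R=R_0(1+R_0)$ if $\varepsilon=+$, and $R=R_0$ if $\varepsilon=-$. Modulo $z^q$, these are $z+z^2$ and $1+z$. Since $F$ vanishes at $z=0$, we may assume that $H=\sum_{j\geq1}h(j)z^j$. Comparing coefficients in $F\equiv H+H^2\bmod z^q$ gives (a) and (b).

The two sums in \eqref{eq-F} have denominators $1+z^q$ and $(1+z^q)^2$, so $(1+z^q)D^2F$ is a polynomial. The polynomial $1+z^q$ is square-free, and the pole orders of $F$ are twice those of $H$. So $DH$ is a polynomial. Thus $Q=(1+z)DH=(1+z^{q+1})H$ is a polynomial with $Q(1)=0$. Since $H$ is a function of $\alpha$, we have $z^{q+1}Q(1/z)=Q(z)$. For $1\leq j\leq q$ the coefficient of $z^j$ in $Q$ is $h(j)$. Hence $h(q+1-j)=h(j)$ and $h(n+1)=Q(1)=0$, which is (c).

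This proves the inclusion, and the first bound follows from Theorem \ref{thm-dv}. If $\varepsilon=+$, then $\varphi(-1)=(\one,\one)$ lies in $X$. It is not in the image of $\Sel^{(2)}(\QQ,J)$, because $\Tr(\one)=1$.
\end{proof}

The space $U^+$ has a second description. Write $y=y^++y^-$ for the decomposition of $y\in V$ along $W^+\oplus W^-$.

\begin{lemma}\label{lem-Uplus}
We have $U^+=\{y^++(1+\sigma_2)y\ :\ y\in V,\ (1+\sigma_2)y\in W^-\}$.
\end{lemma}
\begin{proof}
The functions satisfying (c) are those of the form $h(j)=y(j)+y(j-1)$ with $y\in V$. Condition (a) then says that $c^+=y^+$. The sum of (a) and (b) is
$$h(j)+h(2j)+h(2j-1)=c(2j)+c(2j-1)=c^-(2j)+c^-(2j-2).$$
This says that $y(x)+y(2x)+c^-(2x)$ is constant for $0\leq x\leq n$, and hence zero. Equivalently, $c^-=(1+\sigma_2)y$.
\end{proof}

\section{Conjugates of the Local Conditions}\label{sec-stable}

In this section and the next, all objects depend on $q$, and $q\to\infty$. For operators, $S\approx T$ means that $S-T$ has rank $o(q)$. This relation is compatible with sums and products of boundedly many operators, and with inverses. For subspaces, $B\approx B'$ means that $B\cap B'$ has codimension $o(q)$ in both. A statement holds for \emph{almost all} elements of a vector space if it holds on a subspace of codimension $o(q)$.

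\subsection{Involutions}
Let $\iota^+$ be the involution of $\FF_q$ that swaps $2j-1$ and $2j$ for $1\leq j\leq n$ and fixes $0$. Let $\iota^-$ swap $2j$ and $2j+1$ for $1\leq j<n$ and fix $0,\pm1$. Both commute with $x\mapsto-x$, so they act on $V$, and
$$W^\pm\approx\ker(1+\iota^\pm)\approx\im(1+\iota^\pm)\approx(W^\pm)^\perp.$$
Fix a sign $\varepsilon$, and for $t\in\FF_q^\times$ put
$$W_t=\sigma_tW^\varepsilon,\qquad \iota_t=\sigma_t\iota^\varepsilon\sigma_t^{-1},\qquad \iota_t'=\sigma_t\iota^{-\varepsilon}\sigma_t^{-1}.$$
Let $\eta(x)=(-1)^x$ for $0<x<q$, regarded as a function on $\FF_q^\times$. As permutations of $\FF_q$,
\begin{equation}\label{eq-iota}
\iota_t(x)=x-\varepsilon\,\eta(x/t)\,t,\qquad \iota'_t(x)=x+\varepsilon\,\eta(x/t)\,t\qquad(x\neq0,\pm t).
\end{equation}
The unit $\theta_t$ acts invertibly on $V=\OO_L/2$, by $(\theta_tc)(x)=c(x+t)+c(x-t)$. Therefore $\theta_t\approx\iota_t+\iota'_t$. Define
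$$P_t=(1+\iota_t)\theta_t^{-1},\qquad P_t'=1+P_t\approx(1+\iota'_t)\theta_t^{-1}.$$

Call an element of $\FF_q$ \emph{small even} (resp.\ \emph{small odd}) if it is represented by an even (resp.\ odd) integer of absolute value $o(q)$. Write $s\parallel t$ if $s/t$ and $t/s$ are both small even. Write $s\to t$ if $s/t$ is small odd and $t/s$ is small even. Inversion preserves the first relation and reverses the second:
\begin{equation}\label{eq-reverse}
s\parallel t\iff s^{-1}\parallel t^{-1},\qquad s\to t\iff t^{-1}\to s^{-1}.
\end{equation}

\begin{lemma}\label{lem-rules}
With the notation above:
\begin{enumerate}
\item $P_t^2\approx P_t$ and $\im P_t\approx W_t$.
\item If $s\to t$, then
$$\iota_s\iota_t\approx\iota'_t\iota_s,\qquad \iota_s\iota'_t\approx\iota_t\iota_s,\qquad \iota_s\theta_t\approx\theta_t\iota_s,\qquad \iota_sP_t\approx P'_t\iota_s.$$
The operator $\pi_{s,t}=(1+\iota_s)P'_t$ fixes almost all of $W_s$ and kills almost all of $W_t$. In particular, $W_s\cap W_t\approx0$.
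\item If $s\parallel t$, then $\iota_s,\theta_s,P_s$ commute with $\iota_t,\theta_t,P_t$ up to $\approx$. If $m$ is fixed and $t_i\parallel t_j$ for $1\leq i<j\leq m$, then each product $Q_1\cdots Q_m$ with $Q_i\in\{P_{t_i},P'_{t_i}\}$ has rank $n/2^m+o(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $\theta_t\approx\iota_t+\iota'_t$ we get $\theta_t\iota_t\approx\iota'_t\theta_t$. Hence $\theta_tP_t\theta_t^{-1}\approx P'_t$ and $P_tP'_t\approx\theta_t^{-1}(1+\iota'_t)^2\theta_t^{-1}=0$. This gives (1).

For all but $o(q)$ values of $x$, the value $\eta((x\pm s)/t)$ equals $\eta(x/t)$ if $s/t$ is small even, and equals $-\eta(x/t)$ if $s/t$ is small odd. Permutations that agree outside $o(q)$ points induce operators whose difference has rank $o(q)$. So \eqref{eq-iota} gives the first two relations in (2), and these imply the other two. If $s\parallel t$, it shows in the same way that $\iota_s,\iota'_s$ commute with $\iota_t,\iota'_t$ up to $\approx$, which gives the first claim in (3).

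In (2), we have $\pi_{s,t}\approx P'_t+P_t\iota_s$, which fixes every vector fixed by $\iota_s$. By (1), $P'_t$ kills almost all of $W_t$.

In (3), the $2^m$ products are, up to $\approx$, orthogonal idempotents with sum $1$. So their ranks add up to $n+o(q)$. Conjugation by $\theta_{t_i}$ interchanges $P_{t_i}$ and $P'_{t_i}$ and fixes the other factors. So the ranks agree up to $o(q)$.
\end{proof}

\begin{lemma}\label{lem-tuple}
There are $a,b,t_0,\dots,t_8\in\FF_q^\times$ such that
$$a\to b,\qquad a\to t_i,\qquad b\to t_i,\qquad t_i\parallel t_j\quad(i\neq j).$$
\end{lemma}
\begin{proof}
Embed $\FF_q$ in $\RR/\ZZ$ by $x\mapsto x/q$. If $s/(2t)$ lies within $o(1)$ of $0$, then $s/t$ is small even. If it lies within $o(1)$ of $1/2$, then $s/t$ is small odd. So it suffices to show that, for fixed $m$, the points $(x_i/(2x_j))_{i\neq j}$ with $x\in(\FF_q^\times)^m$ become equidistributed in $(\RR/\ZZ)^{m(m-1)}$.

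We apply Weyl's criterion to a fixed nonzero integer vector $(e_{ij})$. Choose $i$ such that some $e_{ij}$ is nonzero. As a function of $x_i$, the phase is $\beta x_i+\beta'x_i^{-1}$ plus a constant, where $\beta=\sum_{j\neq i}e_{ij}/(2x_j)$. For large $q$, the coefficient $\beta$ vanishes for only $O(q^{m-2})$ choices of the other variables. When $\beta\neq0$, the exponential sum over $x_i$ is at most $2\sqrt q$ in absolute value by Weil's bound \cite{Weil}. The full sum is therefore $O(q^{m-1/2})$.
\end{proof}

We fix such elements $a,b,t_0,\dots,t_8$ from now on.

\subsection{Stable subspaces and the condition at infinity}
Let $A\subseteq V$ be stable, of dimension $e$. For an operator $T$, let $d(T)$ be the codimension in $A$ of $\{v\in A:Tv\in A\}$. Both $d(S+T)$ and $d(ST)$ are at most $d(S)+d(T)$, and $d(T)\leq\rank T$. Since $\theta_t=\sigma_t\theta\sigma_t^{-1}$, we have $d(\theta_t)=d(\theta)$ for all $t\neq0$.

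The averaging step in the next proof is the usual Harder--Narasimhan argument. For irreducible representations of finite groups it appears in \cite[Lemma 3.6]{VZ}.

\begin{lemma}\label{lem-expand}
We have $d(\theta)\geq e(n-e)/(3n)$.
\end{lemma}
\begin{proof}
Let $\widetilde V=\ZZ[\zeta]/2$, and let $\Gamma$ be the group generated by $\Gal(\QQ(\zeta)/\QQ)$ and multiplication by $\zeta$. A $\Gamma$-invariant subspace of $\widetilde V$ is a Galois-stable ideal. Since $2$ is unramified, it is $0$ or $\widetilde V$.

For distinct $s,t\in\FF_q$ we have $\widetilde V=\zeta^sV\oplus\zeta^tV$. So the spaces $A_{s,t}=\zeta^sA+\zeta^tA$ have dimension $2e$, and $\Gamma$ permutes them. For a subspace $B\subseteq\widetilde V$ put
$$\Phi(B)=\frac1{q(q-1)}\sum_{s\neq t}\dim(A_{s,t}\cap B)-\frac en\dim B.$$
We have $\Phi(B+B')+\Phi(B\cap B')\geq\Phi(B)+\Phi(B')$, so the subspaces that maximize $\Phi$ are closed under sums. The largest one is $\Gamma$-invariant. Since $\Phi(0)=\Phi(\widetilde V)=0$, it follows that $\Phi\leq0$. Taking $B=A$, we find $s\neq t$ with $\dim(A_{s,t}\cap A)\leq e^2/n$.

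Now $\theta_{s-t}=\zeta^s\theta_t+\zeta^t\theta_s$ in $\widetilde V$. The vectors $v\in A$ for which $\theta_sv$, $\theta_tv$ and $\theta_{s-t}v$ all lie in $A$ form a space of dimension at least $e-3d(\theta)$. Multiplication by $\theta_{s-t}$ embeds this space in $A_{s,t}\cap A$. Hence $e-3d(\theta)\leq e^2/n$.
\end{proof}

\begin{prop}\label{prop-strict}
Let $A\subseteq V$ be stable, of dimension $e$. For either sign $\varepsilon$, and uniformly in $A$,
$$\dim(A\cap W^\varepsilon)\leq\frac e2-\frac1{288}\left(\frac{e(n-e)}{3n}-\frac n{256}\right)+o(q).$$
\end{prop}
\begin{proof}
Put $\Delta=e-2\dim(A\cap W^\varepsilon)$. All the spaces $A\cap W_t$ have the same dimension. If $s\to t$, then by Lemma \ref{lem-rules}(2) the space $(A\cap W_s)+(A\cap W_t)$ has codimension $\Delta+o(q)$ in $A$, and $\pi_{s,t}$ maps almost all of it into $A$. Therefore
\begin{equation}\label{eq-dpi}
d(\pi_{s,t})\leq\Delta+o(q).
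\end{equation}
We will build an operator close to $\theta_{4b}$ out of these projections.

Put $M=\iota_a+\iota_b$. Since $a\to b$, we have $M^2=\iota_a\iota_b+\iota_b\iota_a\approx\theta_b\iota_a$, and so $M^8\approx\theta_b^4=\theta_{4b}$. For $1\leq i\leq8$ put $E_i=P'_{t_i}+P'_{t_0}$. Up to $\approx$, the $E_i$ are commuting idempotents. They also commute with $M$, because conjugation by $\iota_a$ or $\iota_b$ adds $1$ to both summands. Moreover,
$$ME_i=\pi_{a,t_i}+\pi_{b,t_i}+\pi_{a,t_0}+\pi_{b,t_0}.$$

Extend scalars to $\FF_{256}$, which changes neither ranks nor values of $d$. Let $\omega_1,\dots,\omega_8$ be a basis of $\FF_{256}$ over $\FF_2$, and put
$$T_j=M\sum_{i=1}^8\omega_i^{2^j}E_i\qquad(0\leq j\leq7).$$
Each $T_j$ is a linear combination of $18$ projections, so \eqref{eq-dpi} gives $d(T_0\cdots T_7)\leq144\Delta+o(q)$. Every nonzero element of $\FF_{256}$ has norm $1$ over $\FF_2$. So, for $(e_1,\dots,e_8)\in\FF_2^8$,
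$$\prod_{j=0}^7\sum_{i=1}^8\omega_i^{2^j}e_i=1+\prod_{i=1}^8(1+e_i).$$
The same identity therefore holds for commuting idempotents, and
$$T_0\cdots T_7\approx\theta_{4b}(1+E),\qquad E=\prod_{i=1}^8(1+E_i)\approx\prod_{i=0}^8P_{t_i}+\prod_{i=0}^8P'_{t_i}.$$
By Lemma \ref{lem-rules}(3), $E$ has rank at most $n/256+o(q)$. Hence $d(\theta)=d(\theta_{4b})\leq144\Delta+n/256+o(q)$, and Lemma \ref{lem-expand} completes the proof.
\end{proof}

\subsection{The condition at 2}
We compare $U^\pm$ with $W^-$ by passing to leading terms. The grading that we use is a Rokhlin tower for the doubling map.

\begin{lemma}\label{lem-degen}
For either sign $\varepsilon$, and uniformly in $t\in\FF_q^\times$,
$$\dim(U^\varepsilon\cap\sigma_tU^\varepsilon)\leq\dim(W^-\cap\sigma_tW^-)+o(q).$$
\end{lemma}
\begin{proof}
We first construct an even function $\wt\colon\FF_q\to\ZZ$ such that, for all but $o(q)$ values of $x$,
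\begin{equation}\label{eq-wt}
\wt(x+1)=\wt(x+t)=\wt(x),\qquad \wt(2x)=\wt(x)+1.
\end{equation}
Fix positive integers $m,N$, and let $\|\cdot\|$ be the distance to the nearest integer. For $y\in\RR/\ZZ$, let $\nu(y)$ be the least $j$ with $0\leq j<mN$ and $\|2^jy\|<2^{-m}$. Put $\nu(y)=mN$ if there is no such $j$. Then $\nu$ is an even step function, and $\nu(2y)=\nu(y)-1$ unless $\nu(y)\in\{0,mN\}$. If $\nu(y)=mN$, then none of the first $N$ blocks of $m$ binary digits of $y$ is zero. So the exceptional set has measure at most $\mu=2^{1-m}+(1-2^{-m})^N$.

By the pigeonhole principle, there is $s\in\FF_q^\times$ such that $s$ and $st$ are represented by integers of absolute value at most $\sqrt q$. Put $\wt(x)=-\nu(sx/q)$. Then \eqref{eq-wt} fails for at most $\mu q+O_{m,N}(\sqrt q)$ values of $x$. Since $\mu$ can be made arbitrarily small, letting $m$ and $N$ grow slowly with $q$ gives the required function.

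Identify $U^\varepsilon\cap\sigma_tU^\varepsilon$ with the space $Z$ of triples $(c,h,h')$ such that $(c,h)$ and $(\sigma_t^{-1}c,h')$ both satisfy Definition \ref{defn-U}. Give the coordinates $c(x)$, $h(j)$, $h'(j)$ the weights $\wt(x)$, $\wt(j)$, $\wt(tj)$. Let $Z_0$ be the span of the highest-weight components of the elements of $Z$. It is the graded space associated with a filtration of $Z$, so $\dim Z_0=\dim Z$. If a linear form vanishes on $Z$, then its lowest-weight component vanishes on $Z_0$.

By \eqref{eq-wt} and the evenness of $\wt$, for all but $o(q)$ values of $j$ the equations (a) and (c) are homogeneous, and the lowest-weight component of (b) is $h(j)=0$. The same holds for $h'$. So $Z_0$ satisfies all but $o(q)$ equations of the system obtained by replacing (b) with $h(j)=0$, and likewise for $h'$. The solutions of that system are the triples $(c,0,0)$ with $c\in W^-\cap\sigma_tW^-$. Omitting $o(q)$ equations raises the dimension by $o(q)$.
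\end{proof}

\begin{cor}\label{cor-U}
We have $\dim U^\varepsilon\leq g+o(q)$ and $U^-\approx W^-$. If $A$ is stable, then $\dim(A\cap U^\varepsilon)\leq\frac12\dim A+o(q)$.
\end{cor}
\begin{proof}
For the first two claims, take $t=1$ and recall that $W^-\subseteq U^-$. For the last, take $t=b/a$. Lemmas \ref{lem-rules}(2) and \ref{lem-degen} give $U^\varepsilon\cap\sigma_tU^\varepsilon\approx0$. So $A\cap U^\varepsilon$ and $\sigma_t(A\cap U^\varepsilon)$ are subspaces of $A$ whose intersection has dimension $o(q)$.
\end{proof}

\section{Genus $g=(q-3)/4$, where $q$ is a large prime}\label{sec-large}

By Proposition \ref{prop-local}, it remains to bound $\dim X$. We give one bound that is useful when $k=\rho^+-\rho$ is small, and another that is useful when $k$ is large.

Write $W=W^\varepsilon$ and $U=U^\varepsilon$. Applying \eqref{eq-proj} to $X\cap\tau_tX$ and to $X+\tau_tX$ gives, for every $t$,
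\begin{equation}\label{eq-pair}
\begin{split}
2\dim X\leq 2k&+\min\{\dim(W\cap\sigma_tW),\ \dim(U\cap\sigma_tU)\}\\
&+\min\{\dim(W+\sigma_tW),\ \dim(U+\sigma_tU)\}.
\end{split}
\end{equation}
Let $r=\dim\ker(1+\sigma_2)$, which is the number of primes of $L$ above $2$. The order of $2$ in $\FF_q^\times/\{\pm1\}$ is at least $\log_2(q-1)$, so $r=o(q)$.

\begin{lemma}\label{lem-seven}
If $\varepsilon=+$ and $q\equiv7\bmod8$, then $\dim X\leq k+(7g-1)/8+3r/2$.
\end{lemma}
\begin{proof}
We use \eqref{eq-pair} with $t=2$. A function $c\in\sigma_2W^+$ satisfies $c(4j-2)=c(4j)$ for $1\leq j\leq n$. Reducing modulo $q$, we get $c(x)=c(x+2)$ for $0<x<q-2$ with $x\equiv2,3\bmod4$. Each pair $\{2i-1,2i\}$ contains an integer in one of these classes. Hence $W^+\cap\sigma_2W^+=\langle\one\rangle$.

Let $B\subseteq V$ be the space of functions that are constant on each block $\{8i,\dots,8i+7\}\subseteq[0,q]$. There are $(g+1)/2$ blocks, and $x\mapsto q-x$ permutes them, so $\dim B\geq(g+1)/4-1$. Let $u\in\{1,2,4\}$ and $1\leq j\leq n$. The least residue of $u(2j-2)$ modulo $q$ is $u(2j-2)-mq$ with $0\leq m<u$. It is congruent to $m$ modulo $2u$, so adding $u$ does not change its block. Thus $\sigma_u^{-1}B\subseteq W^-$.

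By Lemma \ref{lem-Uplus}, $U^+$ contains $(1+\sigma_2)y$ whenever $y$ and $\sigma_2y$ lie in $W^-$. This applies to all $y$ in $\sigma_2^{-1}B$ and in $\sigma_4^{-1}B$. So $U^+\cap\sigma_2U^+$ contains the subspace $(1+\sigma_2^{-1})B$ of $W^-$. Since $\one\notin B$, this subspace has dimension at least $\dim B-(r-1)$. The intersection also contains $\one\notin W^-$. Therefore
$$\dim(U^+\cap\sigma_2U^+)\geq(g+1)/4-r+1.$$
Lemma \ref{lem-Uplus} also gives $\dim U^+\leq g+r$. So $\dim(U^++\sigma_2U^+)\leq(7g-1)/4+3r-1$, and \eqref{eq-pair} gives the result.
\end{proof}

\begin{prop}\label{prop-small}
For either sign, $\dim X\leq\frac78g+k+o(q)$.
\end{prop}
\begin{proof}
Lemma \ref{lem-seven} covers the case $\varepsilon=+$, $q\equiv7\bmod8$.

\emph{The case $\varepsilon=+$, $q\equiv3\bmod8$.} We use \eqref{eq-pair} with $t=4$. For $0<x<q$ we have $\eta(x/4)=1$ exactly when $8\mid x+mq$ for some $0\leq m\leq3$, that is, when $x\equiv0,2,5,7\bmod8$. So, apart from $O(1)$ equations, $\sigma_4W^-$ is defined by $c(x)=c(x+4)$ for $x\equiv0,2,5,7$. Likewise $\sigma_4W^+$ is defined by these equations for $x\equiv1,3,4,6$.

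Each pair $\{2i,2i+1\}$ meets the first list of classes. So a function in $W^-\cap\sigma_4W^-$ has period $4$ on $[0,q]$ away from the endpoints, and this intersection has dimension $O(1)$. By Lemma \ref{lem-degen}, $U^+\cap\sigma_4U^+\approx0$.

On the other hand, $W^+\cap\sigma_4W^+$ contains the indicator function of $\pm\{8i+3,8i+4,8i+7,8i+8\}$ whenever $i\geq1$ and $8i+8\leq n$. Hence $\dim(W^++\sigma_4W^+)\leq7n/8+O(1)$, and \eqref{eq-pair} gives the result.

\emph{The case $\varepsilon=-$.} Here $U\approx W$ by Corollary \ref{cor-U}, so \eqref{eq-pair} gives no saving. We use four conjugates of $X$ and the inversion in \eqref{eq-action}. Put
$$X_t=\tau_tX=\Lambda\cap(W_{1/t}\oplus\sigma_tU),$$
and write $u=(u_\infty,u_2)$ for $u\in\Lambda$. Consider
$$Y=\{(u,v,w)\in X_a\times X_b\times(X_{t_1}+X_{t_2})\ :\ u+v\in X_{t_1}\cap X_{t_2}\}.$$
The condition on $u+v\in\Lambda$ has codimension at most $n-\dim(X_{t_1}\cap X_{t_2})$, so
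\begin{equation}\label{eq-Y}
\dim Y\geq4\dim X-n.
\end{equation}
We bound the image and the kernel of the map $\Psi\colon Y\to\Lambda$ given by $\Psi(u,v,w)=u+w$.

For the image we use the first components. Put $\kappa_i=\iota_{1/t_i}$ for $i=1,2$, and $z=\kappa_1\kappa_2$. By \eqref{eq-reverse},
$$1/t_i\to1/a,\qquad 1/t_i\to1/b,\qquad 1/b\to1/a,\qquad 1/t_1\parallel1/t_2.$$
By Lemma \ref{lem-rules}(2), $z$ commutes with $\iota_{1/a}$ and $\iota_{1/b}$ up to $\approx$. For almost all $(u,v,w)\in Y$, the vector $u_\infty+v_\infty$ is fixed by $z$, and so
$$(1+z)u_\infty=(1+z)v_\infty\in W_{1/a}\cap W_{1/b}\approx0.$$
Put $N=(1+\kappa_1)(1+\kappa_2)=(1+\kappa_1)(1+z)$. Then $N$ kills $u_\infty$ for almost all triples. It also kills $w_\infty$ for almost all triples, since $\kappa_1\kappa_2\approx\kappa_2\kappa_1$. By Lemma \ref{lem-rules}(3), $N\approx P_{1/t_1}P_{1/t_2}\theta_{1/t_1}\theta_{1/t_2}$ has rank $n/4+o(q)$. Applying \eqref{eq-proj} with $B=\ker N$ and $B'=V$ gives
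\begin{equation}\label{eq-image}
\dim\im\Psi\leq3n/4+k+o(q).
\end{equation}

For the kernel we use the second components. The following statements hold for almost all $(u,v,w)\in\ker\Psi$. We have
$$u_2\in W_a,\qquad v_2\in W_b,\qquad u_2=w_2\in W_{t_1}+W_{t_2},\qquad y:=u_2+v_2\in W_{t_1}\cap W_{t_2}.$$
So $P'_{t_1}P'_{t_2}$ kills $u_2$ and $y$, and hence also $v_2$. Apply $\iota_a$ to the equation $P'_{t_1}P'_{t_2}u_2=0$. Since $a\to t_1$ and $a\to t_2$, we get $P_{t_1}P_{t_2}u_2=0$. Applying $\iota_b$ in the same way gives $P_{t_1}P_{t_2}v_2=0$. Thus $y=P_{t_1}P_{t_2}y=0$, and $u_2=v_2\in W_a\cap W_b\approx0$.

So $u_2=v_2=0$ on a subspace of $\ker\Psi$ of codimension $o(q)$. On this subspace, the map $(u,v,w)\mapsto u_\infty+v_\infty$ takes values in $A_\infty$, and its kernel embeds in $W_{1/a}\cap W_{1/b}\approx0$. Hence $\dim\ker\Psi\leq k+o(q)$. With \eqref{eq-Y} and \eqref{eq-image}, this gives
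$$4\dim X\leq7n/4+2k+o(q),$$
which implies the claim.
\end{proof}

\begin{prop}\label{prop-large}
For either sign,
$$\dim X\leq g-\frac1{288}\left(\frac{k(n-k)}{3n}-\frac n{256}\right)+o(q).$$
\end{prop}
\begin{proof}
The projection of $X$ to the first factor has kernel $A_2\cap U$. Since $\Lambda$ is isotropic, its image lies in $W\cap A_\infty^\perp$, which has dimension $\dim W-k+\dim(A_\infty\cap W^\perp)$. As $W^\perp\approx W$,
$$\dim X\leq g-k+\dim(A_\infty\cap W)+\dim(A_2\cap U)+o(q).$$
Now apply Proposition \ref{prop-strict} to $A_\infty$ and Corollary \ref{cor-U} to $A_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (2) follows from Propositions \ref{prop-local} and \ref{prop-small}, because $\rho+k=\rho^+$.

For part (1), suppose first that $k\leq0.062\,n$. Since $n=2g+1$, Proposition \ref{prop-small} gives $\dim X\leq(0.999+o(1))g$. Otherwise $0.062\,n<k<n/2$ by Theorem \ref{thm-dv}, so
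$$\frac{k(n-k)}{3n}-\frac n{256}>\left(\frac{0.062\cdot0.938}3-\frac1{256}\right)n>0.0154\,n.$$
Proposition \ref{prop-large} then gives $\dim X\leq(1-0.0154/144+o(1))g$, and $0.0154/144>10^{-4}$. In both cases $\dim X\leq(1-10^{-4})g$ for large $q$, and Proposition \ref{prop-local} completes the proof.
\end{proof}

\section{Bounds for every Sophie Germain prime}\label{sec-sophie}

In this section $\varepsilon=+$ and $2$ is inert in $L$, so that $r=1$. This holds whenever $n$ is prime, since $2\not\equiv\pm1\bmod q$. We use the decomposition of $\Lambda$ by characters, as in Breen, Varma and Voight \cite{BVV}.

\begin{proof}[Proof of Theorem \ref{thm-exact}]
Part (2) follows from Proposition \ref{prop-local} and Lemma \ref{lem-seven}, neither of which has an error term.

For part (1), write $(c,c')^*=(c',c)$ on $V\oplus V$. Since $\ker(1+\sigma_2)=\langle\one\rangle$, Lemma \ref{lem-Uplus} gives $W^+\cap U^+=\langle\one\rangle$. So $X\cap X^*$ is an isotropic subspace of $\langle\one\rangle\oplus\langle\one\rangle$, and has dimension at most $1$. Hence
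\begin{equation}\label{eq-swap}
2\dim X\leq1+\dim(\Lambda+\Lambda^*).
\end{equation}

Extend scalars to $\overline\FF_2$. The group $G=\Gal(L/\QQ)=\FF_q^\times/\{\pm1\}$ has odd order $n$. For each character $\chi$ of $G$, the $\chi$-eigenspace of the action \eqref{eq-action} is the plane $\Pi_\chi$ spanned by $(\chi,0)$ and $(0,\chi^{-1})$. The planes $\Pi_\chi$ and $\Pi_{\chi^{-1}}$ are dual, and $*$ interchanges them. We have $\Lambda=\bigoplus_\chi\Lambda_\chi$, where $\Lambda_{\chi^{-1}}$ is the annihilator of $\Lambda_\chi$ in $\Pi_{\chi^{-1}}$.

Every vector $v$ is orthogonal to $v^*$, because the characteristic is $2$. So if $\Lambda_\chi$ is a line, then $\Lambda_{\chi^{-1}}=(\Lambda_\chi)^*$. Let $m$ be the number of $\chi$ with $\dim\Lambda_\chi=2$. Exactly $2m$ characters have $\dim\Lambda_\chi\neq1$, and therefore $\dim(\Lambda+\Lambda^*)=n+2m$.

The module $\Lambda$ is a quotient of $\Sel_2(L)$, which is an extension of $\Cl(L)[2]$ by $\OO_L^\times/(\OO_L^\times)^2$. Since $n$ is odd, Dirichlet's unit theorem shows that each character occurs exactly once in $\OO_L^\times/(\OO_L^\times)^2$. So each $\chi$ with $\dim\Lambda_\chi=2$ occurs in $\Cl(L)[2]$, and $m\leq\rho$. Now \eqref{eq-swap} gives $\dim X\leq g+1+\rho$, and Proposition \ref{prop-local} gives the bound $g+2\rho$.
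\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}
For $q=7$ and $q=11$ we have $\rho^+=0$. By \cite[Section 5]{DLW}, $J^-(\QQ)$ has rank $1=g$ when $q=7$, and $J^+(\QQ)$ has rank $2=g$ when $q=11$. So Theorem \ref{thm-main}(1) needs some lower bound on $q$, and the bound of Theorem \ref{thm-exact}(1) is attained.
\end{example}

\begin{example}
Let $q=23$, so that $g=5$ and $\rho^+=0$. Theorem \ref{thm-dlw} and \cite{BPT} give the bound $5$ for both signs, while Theorem \ref{thm-exact}(2) gives $4$ for $J^+$. One can also compute $X$ directly. The space $\Lambda$ is spanned by $\varphi(-1)$ and the conjugates of $\varphi(\theta)$. On $\{1,\dots,11\}$, the function $\sgn(\theta)$ has support $\{6,\dots,11\}$, and $\ell(\theta)=\theta_2^{-1}$ has support $\{2,3,4,5,10,11\}$.

The space $U^+$ is defined by $c(4)=c(6)$, $c(7)=c(9)$, and the vanishing of the sums of $c$ over $\{2,3,10,11\}$, $\{1,3,8,10\}$ and $\{2,\dots,9\}$. For $\varepsilon=+$, solving the linear system shows that $X$ is spanned by the images of $-1$, $\theta_2$, $\theta_6$ and $\theta_9\theta_{11}$. Hence $J^+(\QQ)$ has rank at most $3$.

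The space $U^-$ is defined by $c(2)=c(3)$, $c(8)=c(9)$, and
$$c(1)=c(4)+c(5)=c(6)+c(7)=c(10)+c(11).$$
For $\varepsilon=-$, the space $X$ is spanned by the images of $\theta_1$, $\theta_3$, $\theta_6\theta_{11}$ and $\theta_{10}\theta_{11}$. Hence $J^-(\QQ)$ has rank at most $4$, which is the rank found in \cite{DLW}.
\end{example}

\end{document}
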